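# Lattès basins and a sharp Alexander theorem for quasi-circular domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dupont showed that the attracting basin of the polynomial lift of a Lattès map is bounded by a finite quotient of a compact spherical hypersurface. We derive this structure without assuming that the map is Lattès, homogeneous or polynomial. It holds for every non-injective proper holomorphic self-map of a bounded pseudoconvex quasi-circular domain containing the origin, provided that one boundary point has a strictly pseudoconvex second-order expansion. We also prove that proper self-maps of bounded quasi-circular domains in $\mathbb C^n$, $n\ge2$, that contain the origin and have $C^{1,1}$ boundary are automorphisms, with no pseudoconvexity or finite type assumption. This is sharp. For every $\alpha<1$, the ball is a $C^{1,\alpha}$ limit of circular pseudoconvex domains with non-injective proper self-maps.

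## 1. Introduction

Throughout, $n=k+1\ge 2$. Fix positive integers $m_1,\dots,m_n$ with greatest common divisor $1$, and write
$$\lambda\cdot\zeta=(\lambda^{m_1}\zeta_1,\dots,\lambda^{m_n}\zeta_n).$$
In this paper a *quasi-circular domain* is a **bounded** domain in $\mathbb C^n$ that **contains the origin** and is invariant under this action for $|\lambda|=1$. It is *circular* if all $m_i=1$.

A polynomial map $F:\mathbb C^n\to\mathbb C^n$ is called *homogeneous of degree $d$* if $F(\lambda\cdot\zeta)=\lambda^d\cdot F(\zeta)$ and $F^{-1}(0)=\{0\}$. Let $N(\zeta)=\max_i|\zeta_i|^{1/m_i}$. Then $\log N\circ F-d\log N$ is bounded. For $d\ge2$, the Green function $G=\lim d^{-j}\log N\circ F^j$ is therefore plurisubharmonic, is continuous off $0$, and satisfies
$$G-\log N=O(1),\qquad G(\lambda\cdot\zeta)=G(\zeta)+\log|\lambda|,\qquad G\circ F=d\,G. \tag{1}$$
The basin of attraction of $0$ is $\{G<0\}$. It is a pseudoconvex quasi-circular domain, and $F$ is a proper self-map of it of topological degree $d^n$.

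### 1.1. Known results

**Lattès basins.** An endomorphism of $\mathbb P^k$ of degree at least $2$ is *Lattès* if it is induced by an affine map of a complex torus through a finite Galois branched covering. Let $F$ be a homogeneous lift of such a map. Dupont [Du] proved that the boundary of its basin is a finite quotient of the unit circle bundle of a line bundle of constant negative curvature on the torus. He described its singularities through the invariants of reflection groups. The case $k=1$ is due to Berteloot and Loeb [BL1].

The known converses start from an endomorphism of projective space.

- It is Lattès if its Green current is smooth and positive definite on an open set (Berteloot–Loeb [BL2]).
- It is Lattès if its equilibrium measure is absolutely continuous (Berteloot–Dupont [BD]).
- A polynomial map of $\mathbb C^n$ that extends holomorphically to $\mathbb P^n$ is conjugate to a Lattès lift if an open piece of its maximal-order Julia set is laminated by $C^{2+\varepsilon}$ real hypersurfaces (Dinh [Di]).

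For proper maps of complete circular domains, Berteloot and Patrizio [BP] obtain homogeneity under a priori assumptions on the map at the origin.

**The self-map problem.** Alexander [A] proved that proper holomorphic self-maps of the ball are automorphisms. As recalled in [Du], the same is conjectured for all smoothly bounded domains. For domains with circular symmetry, it is known in the following cases:

- complete Reinhardt domains with $C^2$ boundary (Berteloot [Ber]);
- smooth pseudoconvex quasi-circular domains of finite type in $\mathbb C^2$ (Coupet–Pan–Sukhov [CPS]);
- smooth pseudoconvex complete circular domains in $\mathbb C^2$ with suitable plurisubharmonic peak functions (Opshtein [O]);
- smooth complete circular domains of finite type in $\mathbb C^n$ with a smooth plurisubharmonic defining function (Janardhanan [J]).

See also [HJ] for quasi-balanced domains in $\mathbb C^3$.

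### 1.2. New results

**Definition.** A point $p\in\partial\Omega$ is a *strict Levi point* if there is a smooth real function $\rho$ near $p$ such that $\rho(p)=0$, $d\rho(p)\neq0$, the Levi form of $\rho$ at $p$ is positive definite on $\ker\partial\rho(p)$, and for every $\varepsilon>0$ the inclusions
$$\{\rho<-\varepsilon|\zeta-p|^2\}\subset\Omega\subset\{\rho<\varepsilon|\zeta-p|^2\}$$
hold in some neighbourhood of $p$.

This asks for a second-order expansion at the single point $p$. It does not require $\partial\Omega$ to be a manifold near $p$.

On $\mathbb C^k\times\mathbb C$ put
$$\rho_0(z,w)=\operatorname{Re}w+|z|^2,\qquad \Sigma=\{\rho_0=0\},\qquad \delta_r(z,w)=(rz,r^2w).$$
The domain $\{\rho_0<0\}$ is the unbounded model of the ball. With $\langle\cdot,\cdot\rangle$ linear in the first variable, let $\mathcal I$ be the group of maps
$$(z,w)\mapsto\big(Uz+b,\ w-2\langle Uz,b\rangle-|b|^2+is\big),\qquad U\in U(k),\ b\in\mathbb C^k,\ s\in\mathbb R.$$
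It acts properly, preserves $\rho_0$, and is transitive on each level set of $\rho_0$. It commutes with translations in $w$ and is normalized by the $\delta_r$.

**Theorem A.** *Let $\Omega$ be a quasi-circular domain with a strict Levi point $p$. Assume that either*

(a) *$\Omega$ is pseudoconvex, or*

(b) *$\Omega$ is contained in a Euclidean ball whose boundary passes through $p$.*

*Let $F:\Omega\to\Omega$ be any non-injective proper holomorphic map. Then:*

1. *$F$ is a homogeneous polynomial map of some degree $d\ge2$, and $\Omega$ is its basin $\{G<0\}$.*
2. *There is a holomorphic surjection $\Theta:\mathbb C^k\times\mathbb C\to\mathbb C^n\setminus\{0\}$ whose fibres are the orbits of a discrete cocompact subgroup $\Gamma\subset\mathcal I$. For some $A\in\mathcal I\circ\delta_{\sqrt d}$,*
$$\Theta(z,w+t)=e^t\cdot\Theta(z,w),\qquad G\circ\Theta=\rho_0,\qquad F\circ\Theta=\Theta\circ A.$$
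3. *$\Theta$ induces a finite Galois branched covering $\mathcal L^-\to\mathbb C^n\setminus\{0\}$, where $\mathcal L^-$ is the complement of the zero section in a Hermitian line bundle of constant negative curvature on a complex torus. The preimage of $\partial\Omega$ is the unit circle bundle, a compact spherical hypersurface. If all $m_i=1$, then $F$ is a lift of a Lattès map.*
4. *Each point of $\partial\Omega$ is the centre of holomorphic coordinates $(y,w)$ in which*
$$\Omega=\{\operatorname{Re}w+|P^{-1}(y)|^2<0\},$$
*where $P=(P_1,\dots,P_k)$ are basic invariants of a finite reflection group $W\subset U(k)$. At some boundary point $W$ is nontrivial, and $\partial\Omega$ is not $C^1$ there.*

Conversely, a pair $(\Omega,F)$ satisfying 1 and 2 has spherical boundary points, so it satisfies the hypotheses. Lattès lifts do so by [Du]. In particular:

> A pseudoconvex circular domain is a Lattès basin if and only if it has a non-injective proper holomorphic self-map and one strict Levi point.

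Parts 3 and 4 are Dupont's description. What is new is that no form is assumed for $F$, not even $F(0)=0$, that regularity is assumed at only one point, and that the weights are arbitrary.

**Theorem B.** *Every proper holomorphic self-map of a quasi-circular domain in $\mathbb C^n$, $n\ge2$, with $C^{1,1}$ boundary is an automorphism.*

**Theorem C.** *Let $n\ge2$, $0<\alpha<1$ and all $m_i=1$. For every sufficiently large $d$ there is a homogeneous map $F_d$ of $\mathbb C^n$ of degree $d$ whose Green function is $\log|\zeta|+g_d([\zeta])$, with*
$$\|g_d\|_{C^{1,\alpha}(\mathbb P^k)}=O\big(d^{-(1-\alpha)/2}\big).$$
*Hence there are pseudoconvex circular domains with $C^{1,\alpha}$ boundary, arbitrarily $C^{1,\alpha}$-close to the ball, that have non-injective proper holomorphic self-maps.*

Theorems B and C settle the conjecture for quasi-circular domains containing the origin, and identify the exact regularity threshold on the Hölder scale. We make no claim about domains without symmetry.

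**Examples.** (i) The weighted case of Theorem A occurs. The Lattès lift $(x^2+y^2,2ixy)$ descends under $v=y^2$ to $(x^2+v,-4x^2v)$, which has weights $(1,2)$. Its basin has spherical boundary points.

(ii) Some condition like (a) or (b) is needed. Put $\phi(y)=2+\sin\big(2\pi\log_2\log(1/|y|)\big)$ for $0<|y|<1$, and $\phi(0)=1$. The domain $\{|y|<1,\ |x|<\phi(y)\}$ has strict Levi points where $\phi=3$. It admits the non-homogeneous proper self-map $(x,y^2)$.

**Method.** The main step, Proposition 4, shows that $F$ pushes complete holomorphic vector fields forward to complete holomorphic vector fields. The reason is that all their pull-backs by iterates of $F$ lie in one finite-dimensional space.

We use several existing ideas. Tangent vector fields were applied to self-maps of Reinhardt domains in [Ber], and taking their lowest-weight parts is a device of Bedford and Pinchuk [BPi]. Lemma 2 adapts Bell's extension argument [Bel]. The construction of $\Gamma$ follows [BL2, Di], with the Poincaré map at a periodic point replaced by a scaling limit at $p$.

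## 2. Preliminaries

Vector fields are holomorphic or meromorphic, and their flows are taken in real time. By H. Cartan's theorem, $\operatorname{Aut}(\Omega)$ is a Lie group. Its Lie algebra $\mathfrak g$ is the space of complete holomorphic vector fields on $\Omega$. Let $E=i\sum m_l\zeta_l\partial_l\in\mathfrak g$ be the generator of the circle action.

We use the following classical fact (see [CM]).

**(S)** A holomorphic vector field defined near a point of $\Sigma$ and tangent to $\Sigma$ is polynomial. These fields form the finite-dimensional real Lie algebra $\mathfrak{su}(n,1)$.

### Expansions

Give $\zeta_l$ weight $m_l$, and let $R_j$ be the space of polynomials of pure weight $j$. For $h\in\mathcal O(\Omega)$ put
$$h_j(\zeta)=\frac1{2\pi}\int_0^{2\pi}h(e^{it}\cdot\zeta)e^{-ijt}\,dt.$$
Near $0$ this is the weight $j$ part of the Taylor series of $h$. Since $\Omega$ is connected, $h_j\in R_j$. By Fourier expansion, $h=\sum_{j\ge0}h_j$ locally uniformly on $\Omega$. If $h\in L^2(\Omega)$, then $\langle h,q\rangle=\langle h_j,q\rangle$ for all $q\in R_j$.

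The space $\mathfrak g+i\mathfrak g$ is finite-dimensional and invariant under the circle, so only finitely many weights occur in it. Hence *every element of $\mathfrak g$ is a polynomial vector field*.

### Strict Levi points

The notion is invariant under local biholomorphisms. A strict Levi point $p$ has the following properties.

**(L1)** There is a Euclidean ball $B\subset\Omega$ with $p\in\partial B$.

**(L2)** Let $\varphi$ be a germ of holomorphic curve with $\varphi(0)=p$ and $0\ne\varphi'(0)\in\ker\partial\rho(p)$. Then $\varphi$ maps no half-disc $\{|t|<r,\ \operatorname{Re}t\le0\}$ into $\overline\Omega$.

Indeed, $\rho\circ\varphi=q(t)+o(|t|^2)$, where $q$ is a real quadratic form with $\Delta q>0$. An inclusion would give $q\le0$ on a half-plane, hence everywhere.

It follows that no immersed holomorphic disc through $p$ lies in $\overline\Omega$, since such a disc would be complex tangent at $p$.

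**(L3)** Take local holomorphic coordinates $(z,w)$ centred at $p$ with $d\rho(p)=c\operatorname{Re}dw$, $c>0$. A substitution $(z,w)\mapsto(Mz,w+Q(z))$, with $M$ linear invertible and $Q$ holomorphic quadratic, gives a parametrization $\iota$ with
$$\rho\circ\iota=c\rho_0+O(|z|^3+|z||w|+|w|^2).$$
Consequently, each compact subset of $\{\rho_0<0\}$ is mapped into $\Omega$ by $\iota\circ\delta_\varepsilon$ for small $\varepsilon$. Likewise each compact subset of $\{\rho_0>0\}$ is mapped into the complement of $\overline\Omega$.

### Hulls

Let $\widehat\Omega$ be the union of the polynomial hulls $\widehat K$ of the compact sets $K\subset\Omega$. It is open, because hulls commute with translations. It contains $\Omega$ and lies in the convex hull of $\Omega$.

**Lemma 1.** *Under (a) or (b), the closure of $\widehat\Omega$ contains no immersed holomorphic disc through $p$.*

*Proof.* In case (a), polynomials are dense in $\mathcal O(\Omega)$, so $\Omega$ is a Runge domain of holomorphy. Then $\widehat\Omega=\Omega$ by [H, Theorem 2.7.3], and (L2) applies. In case (b), $\widehat\Omega$ lies in the given ball, and the maximum principle applies. ∎

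## 3. Proper maps act on the Lie algebra

In this section $\Omega$ is quasi-circular, $p$ is a strict Levi point, and $B$ is as in (L1). Write $\kappa B$ for the concentric ball with $\kappa$ times the radius.

**Lemma 2.** *Let $F:\Omega\to\Omega$ be proper holomorphic, and let $J=\det DF$. For some $\kappa>1$, the functions $J,JF_1,\dots,JF_n$ extend holomorphically to $\Omega\cup\kappa B$.*

*Proof.* Let $q\in\{1,\zeta_1,\dots,\zeta_n\}$ and $h=J\,(q\circ F)$. By change of variables, $h\in L^2(\Omega)$.

For a polynomial $\psi$, define
$$\operatorname{Tr}\psi=\sum_\varphi(\psi\circ\varphi)\det D\varphi,$$
where $\varphi$ runs over the local inverses of $F$. For open $V\subset\Omega$, the Cauchy–Schwarz inequality gives
$$\|\operatorname{Tr}\psi\|^2_{L^2(V)}\le(\deg F)\,\|\psi\|^2_{L^2(F^{-1}V)}.$$
So $\operatorname{Tr}\psi$ is square integrable and extends holomorphically across the critical values. Change of variables also gives $\langle\psi,h\rangle=\langle\operatorname{Tr}\psi,q\rangle$.

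The last scalar product depends only on a fixed finite set of Taylor coefficients of $\operatorname{Tr}\psi$ at $0$. Take a ball $B_0\Subset\Omega$ about $0$, and let $K=F^{-1}(\overline{B_0})$, which is compact. By Cauchy's estimates,
$$|\langle\psi,h\rangle|\le C\|\psi\|_{L^2(K)},$$
with $C$ independent of $\psi$.

Choose $r>1$ with $r\cdot K\subset\Omega$. For $\psi\in R_j$, homogeneity gives $\|\psi\|_{L^2(K)}\le r^{-j}\|\psi\|_{L^2(\Omega)}$. Taking $\psi=h_j$, we obtain
$$\|h_j\|_{L^2(\Omega)}\le Cr^{-j}.$$

The ordinary degree of $h_j$ is at most $j$. Monomials centred at the centre of $B$ are orthogonal on both $B$ and $\kappa B$. Therefore
$$\|h_j\|_{L^2(\kappa B)}\le\kappa^{j+n}\|h_j\|_{L^2(B)}\le C\kappa^n(\kappa/r)^j.$$
For $1<\kappa<r$, the series $\sum h_j$ converges locally uniformly on $\Omega\cup\kappa B$. ∎

Call a germ at $p$ of a meromorphic vector field *admissible* if there are a connected neighbourhood $U$ of $p$ and a proper analytic subset $Z\subset U$ such that:

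- the field is holomorphic on $U\setminus Z$;
- every trajectory in $U\setminus Z$ that meets $\overline\Omega$ is contained in $\overline\Omega$.

Admissible germs form a real vector space $\mathcal A$. Indeed, $\overline\Omega$ is closed, and for short times the flow of $X+Y$ is the limit of $(\exp\frac tjX\circ\exp\frac tjY)^j$.

**Lemma 3.** *$\mathcal A$ is finite-dimensional.*

*Proof.* Use the coordinates of (L3). Give $z_l,w,\partial_{z_l},\partial_w$ the weights $1,2,-1,-2$. Write a nonzero $X\in\mathcal A$ as $Y/g$, with $Y$ and $g$ holomorphic and $g$ vanishing on $Z$. Let $Y_0$ and $g_0$ be their lowest-weight parts, and let $s=s(X)$ be the weight of $X_0=Y_0/g_0$. As $\varepsilon\to0$,
$$\varepsilon^{-s}\delta_\varepsilon^*X\longrightarrow X_0$$
locally uniformly on $\{g_0\ne0\}$. Also, each compact subset of $\{g_0\neq0\}$ avoids $\delta_\varepsilon^{-1}Z$ for small $\varepsilon$.

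Consider a compact piece of a trajectory of $X_0$ in $\{g_0\ne0\}$ through a point of $\{\rho_0<0\}$. It is the limit of the trajectories of $\varepsilon^{-s}\delta_\varepsilon^*X$ through the same point. By (L3) and admissibility, these lie in $\delta_\varepsilon^{-1}\overline\Omega$. By (L3) again, the limit lies in $\{\rho_0\le0\}$.

By continuity, trajectories through points of $\Sigma\cap\{g_0\ne0\}$ also stay in $\{\rho_0\le0\}$, for both signs of time. So $X_0$ is tangent to $\Sigma$ on this nonempty open subset of $\Sigma$. By (S), $X_0\in\mathfrak{su}(n,1)$.

Let $\mathcal A_s=\{X:s(X)\ge s\}\cup\{0\}$. The linear map $X\mapsto\lim\varepsilon^{-s}\delta_\varepsilon^*X$ embeds $\mathcal A_s/\mathcal A_{s+1}$ in the weight $s$ part of $\mathfrak{su}(n,1)$. Only finitely many values of $s$ occur. Hence $\dim\mathcal A\le\dim\mathfrak{su}(n,1)$. ∎

**Proposition 4.** *For every proper holomorphic $F:\Omega\to\Omega$ there is a Lie algebra automorphism $F_*$ of $\mathfrak g$ such that*
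$$F\circ\exp X=\exp(F_*X)\circ F\qquad(X\in\mathfrak g).$$

*Proof.* For a meromorphic vector field $X$ on $\Omega$, put $F^*X=(DF)^{-1}(X\circ F)$. This operation is linear and injective.

Let $X\in\mathfrak g$. Since $X$ is polynomial, Lemma 2 shows that $F^*X$ extends meromorphically to $\Omega\cup\kappa B$, and holomorphically off $\{J=0\}$.

Let $\gamma:[0,t_0]\to\kappa B\setminus\{J=0\}$ be a trajectory of $\pm F^*X$ with $\gamma(0)\in\Omega$. As long as $\gamma$ stays in $\Omega$, we have $F(\gamma(t))=\exp(\pm tX)F(\gamma(0))$. For $t\in[0,t_0]$ the right side lies in a compact subset of $\Omega$. Since $F$ is proper, $\gamma$ cannot reach $\partial\Omega$. By continuous dependence on initial data, the germ of $F^*X$ at $p$ is admissible.

The same applies to every iterate of $F$. Let
$$V=\sum_{j\ge0}(F^j)^*\mathfrak g.$$
Each element of $V$ extends meromorphically to some $\Omega\cup\kappa B$ and is determined by its germ at $p$. So $V$ embeds in $\mathcal A$ and is finite-dimensional. The injective linear map $F^*:V\to V$ is therefore onto.

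Given $X\in\mathfrak g$, write $X=F^*Y$ with $Y\in V$. Then $Y\circ F=DF(X)$ off an analytic set. Since $F$ is proper and surjective, $Y$ is locally bounded, hence holomorphic. The images under $F$ of the trajectories of $X$ are trajectories of $Y$. They are defined for all time and cover $\Omega$, so $Y\in\mathfrak g$.

Put $F_*X=Y$. This map is linear, injective and preserves brackets, so it is an automorphism of $\mathfrak g$. ∎

## 4. Reduction to a homogeneous map

**Proposition 5.** *Assume the hypotheses of Theorem A. There are $a\in\operatorname{Aut}(\Omega)$ and $s\ge1$ such that $H=(a\circ F)^s$ is homogeneous of degree at least $2$ and has basin $\Omega$. If $\mathfrak g=\mathbb RE$, one can take $H=F$.*

*Proof.* **Step 1: equivariance under a torus.** Let $T\subset\operatorname{Aut}(\Omega)$ be a maximal compact torus containing the circle, and let $\mathfrak t$ be its Lie algebra.

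If $\exp X=\mathrm{id}$, then $\exp F_*X=\mathrm{id}$, because $F$ is onto. So $F_*\mathfrak t$ is the Lie algebra of a compact torus of dimension $\dim T$. Maximal compact tori of a connected Lie group are conjugate, by the Cartan–Iwasawa–Malcev theorem. Hence $a_*F_*\mathfrak t=\mathfrak t$ for some $a\in\operatorname{Aut}(\Omega)$.

Put $H=a\circ F$ and $\ell=H_*|_{\mathfrak t}$. Then $\ell$ is invertible, it maps the lattice $\ker\exp$ into itself, and
$$H\circ\exp\xi=\exp(\ell\xi)\circ H\qquad(\xi\in\mathfrak t). \tag{2}$$

The origin is the only fixed point of the circle. It is therefore fixed by $T$, and it is the only such point. By (2), $H(0)$ is fixed by $T$. Also by (2), the finite set $H^{-1}(0)$ is invariant under the connected group $T$. Thus $H^{-1}(0)=\{0\}$.

**Step 2: $H$ is polynomial.** Elements of $T$ commute with the circle, so they are polynomial automorphisms preserving each $R_j$. Let $\mathfrak m$ be the ideal of the origin in $\mathbb C[\zeta]$. For $j\ge1$, choose a $T$-invariant complement of $R_j\cap\mathfrak m^2$ in $R_j$, and a basis of it made of $T$-eigenvectors. Together these are $n$ generators of $\mathbb C[\zeta]$, of weights $m_1,\dots,m_n$.

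Use them as new coordinates. This change is a polynomial automorphism commuting with the action of $\mathbb C^*$. It preserves polynomial hulls, strict Levi points, the conclusion of Lemma 1, and the statement to be proved.

Now $\exp\xi$ multiplies $\zeta_l$ by $e^{i\chi_l(\xi)}$, where $\chi_l\in\mathfrak t^*$ and $\chi_l(E)=m_l$. By (2), every monomial $\zeta^\beta$ in the Taylor series of $H_j$ satisfies
$$\sum_l\beta_l\chi_l=\ell^*\chi_j. \tag{3}$$
Evaluating at $E$ shows that $H_j$ is a polynomial of pure positive weight.

The zero set of $H$ in $\mathbb C^n$ is $\mathbb C^*$-invariant and meets $\Omega$ only at $0$, so it equals $\{0\}$. It follows that $H:\mathbb C^n\to\mathbb C^n$ is proper. Every component of $H^{-1}(\Omega)$ then maps onto $\Omega$, so it contains $0$. Since $H|_\Omega$ is proper, $\Omega$ is one such component. Hence
$$H^{-1}(\Omega)=\Omega. \tag{4}$$

We also have
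$$H^{-1}(\widehat\Omega)=\widehat\Omega. \tag{5}$$
One inclusion follows from $H(\widehat K)\subset\widehat{H(K)}$. For the other, let $q$ be a polynomial. The function $\zeta\mapsto\max_{H^{-1}(\zeta)}|q|$ is continuous and plurisubharmonic on $\mathbb C^n$. It therefore has the same maximum on $K$ and on $\widehat K$ [H, Theorem 4.3.4]. This gives $H^{-1}(\widehat K)\subset\widehat{H^{-1}(K)}$, and (4) yields (5).

**Step 3: an iterate splits.** For each $l$, the map $H$ does not vanish identically on the $\zeta_l$-axis. So some $H_j$ contains a pure power of $\zeta_l$. By (3), $\ell^*\chi_j$ is then a positive multiple of $\chi_l$. Thus $(\ell^*)^{-1}$ permutes the finitely many rays $\mathbb R_{>0}\chi_l$.

Replace $H$ by an iterate so that $\ell^*\chi_l=e_l\chi_l$ with $e_l>0$ for every $l$. Multiplication by $e_l$ maps the infinite cyclic group $\chi_l(\ker\exp)$ into itself, so $e_l$ is an integer.

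Group the variables into blocks $\zeta^{(e)}$ according to the value $e$ of $e_l$. Eigenspaces of $\ell^*$ are independent, so (3) gives $\sum_{e_l=e}\beta_l\chi_l=0$ for each $e\ne e_j$. Evaluating at $E$ shows that these $\beta_l$ vanish.

Therefore $H$ is a product of maps $H^{(e)}$, one on each block, and $H^{(e)}$ is homogeneous of degree $e$. For $e\ge2$, let $G_e$ be its Green function. If the block $e=1$ occurs, then $H^{(1)}$ has topological degree $1$ by the weighted Bézout formula. It is then an automorphism commuting with $\mathbb C^*$.

**Step 4: there is only one block.** Write $\zeta=(x,y)$, where $x=\zeta^{(1)}$ may be absent. Put $D=\{x:(x,0)\in\widehat\Omega\}$. We claim that
$$\widehat\Omega=D\times\prod_{e\ge2}\{G_e<0\}. \tag{6}$$

Let $(x,y)\in\widehat\Omega$. Take a real polynomial $q$ with $q(1)=0$ and $q(e_l)=1$ whenever $e_l\ge2$. The element $q(\ell)E\in\mathfrak t$ generates the action $(x,y)\mapsto(x,e^{it}\cdot y)$. Choose a $T$-invariant compact set $K\subset\Omega$ with $(x,y)\in\widehat K$. Then $\widehat K$ contains the whole circle $(x,e^{it}\cdot y)$. By the maximum principle it contains $(x,0)$, so $x\in D$.

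By (5), orbits of points of $\widehat\Omega$ are bounded, so $G_e\le0$ on $\widehat\Omega$. Openness and (1) improve this to $G_e<0$. This proves one inclusion in (6).

Conversely, $H^{(1)}$ maps the bounded neighbourhood $D$ of $0$ onto itself. Its positive and negative powers have bounded degrees, hence bounded coefficients. They form a relatively compact group, so $(H^{(1)})^{j_\nu}\to\mathrm{id}$ for some sequence $j_\nu\to\infty$. If $(x,y)$ belongs to the right side of (6), then $H^{j_\nu}(x,y)\to(x,0)\in\widehat\Omega$. By (5), $(x,y)\in\widehat\Omega$. This proves (6).

Suppose there are at least two blocks. Then $\widehat\Omega=D'\times D''$ with both factors of positive dimension. By (L1), applied in the present coordinates, $\widehat\Omega$ contains a ball $B(c,r)$ with $p$ on its boundary. Being a product, it contains $B(c',r)\times B(c'',r)$.

Since $|p'-c'|^2+|p''-c''|^2=r^2$, we may assume $|p''-c''|<r$. Then $\{p'\}\times B(c'',r)$ contains $p$ and lies in the closure of $\widehat\Omega$. This contradicts Lemma 1.

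So $H$ is homogeneous of a single degree. That degree is at least $2$, because $H$ is not injective. By (6), $\Omega$ is contained in the basin of $H$. By (4), it contains the basin.

Finally, if $\mathfrak g=\mathbb RE$, then $T$ is the circle, one can take $a=\mathrm{id}$, and there is only one ray in Step 3. No iteration is needed. ∎

## 5. Uniformization from one point

In this section $H$ is homogeneous of degree $d\ge2$, with Green function $G$, and $\Omega=\{G<0\}$ has a strict Levi point $p$.

A *model map* is a holomorphic map $\Theta:\mathbb C^k\times\mathbb C\to\mathbb C^n\setminus\{0\}$ such that
$$\Theta(z,w+t)=e^t\cdot\Theta(z,w)\quad(t\in\mathbb C),\qquad G\circ\Theta=\rho_0.$$
The set of model maps is stable under right composition with $\mathcal I$. By (1) and Montel's theorem, it is compact for locally uniform convergence.

The function $e^{\rho_0}$ is strictly plurisubharmonic, so it is not constant on any complex curve. Hence model maps have discrete fibres and are open.

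**Lemma 6.** *A model map exists.*

*Proof.* We have $e^t\cdot p\in\overline\Omega$ for $\operatorname{Re}t\le0$. So the linear part of $\rho(e^t\cdot p)$ at $t=0$ is $c\operatorname{Re}t$ with $c\ge0$. By (L2), $c>0$.

Apply (L3) to the local parametrization $e^w\cdot(p+z)$, where $z\in\ker\partial\rho(p)\cong\mathbb C^k$. We obtain
$$\iota(z,w)=e^{w+Q(z)}\cdot(p+Mz),\qquad G\circ\iota=\operatorname{Re}w+g(z)$$
for some function $g$. Apply the last assertion of (L3) to the compact sets $\{|z|=1,\ w=-1\pm\eta\}$. For small $\varepsilon$ it gives $|\varepsilon^{-2}g(\varepsilon z)-1|\le\eta$ on $|z|=1$. Since $\eta>0$ is arbitrary, $g(z)=|z|^2+o(|z|^2)$.

Put $\Theta_j=H^j\circ\iota\circ\delta_{d^{-j/2}}$. Then $\Theta_j(z,w+t)=e^t\cdot\Theta_j(z,w)$, and
$$G\circ\Theta_j=\operatorname{Re}w+d^jg(d^{-j/2}z)\longrightarrow\rho_0$$
locally uniformly. By (1), on each compact set the $\Theta_j$ are eventually bounded and bounded away from $0$. Any subsequential limit is a model map. ∎

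**Lemma 7.** *Let $\Theta_1,\Theta_2$ be model maps with $\Theta_1(x_1)=\Theta_2(x_2)$. There is $\gamma\in\mathcal I$ with $\gamma x_1=x_2$ and $\Theta_1=\Theta_2\circ\gamma$.*

*Proof.* First suppose that both points are regular. The local biholomorphism $\Theta_2^{-1}\circ\Theta_1$ commutes with translations in $w$ and preserves $\rho_0$. So it has the form $(\psi(z),w+h(z))$, with
$$|\psi|^2+\operatorname{Re}h=|z|^2.$$
Applying $\partial\bar\partial$ gives $(D\psi)^*=(D\psi)^{-1}$. One side is antiholomorphic and the other holomorphic, so $D\psi$ is a constant unitary matrix $U$. Thus $\psi=Uz+b$ and $h=-2\langle Uz,b\rangle-|b|^2+is$. This defines $\gamma\in\mathcal I$, and $\Theta_1=\Theta_2\circ\gamma$ everywhere by analytic continuation.

In general, openness and Sard's theorem give regular points $x_1^\nu\to x_1$ and $x_2^\nu\to x_2$ with $\Theta_1(x_1^\nu)=\Theta_2(x_2^\nu)$. Since $\mathcal I$ acts properly, the corresponding elements $\gamma_\nu$ have a convergent subsequence. Its limit is the required $\gamma$. ∎

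**Lemma 8.** *Every model map $\Theta$ is onto $\mathbb C^n\setminus\{0\}$. Its fibres are the orbits of $\Gamma=\{\gamma\in\mathcal I:\Theta\circ\gamma=\Theta\}$, which is discrete and cocompact in $\mathcal I$.*

*Proof.* The union of the images of all model maps is open and nonempty. It is also closed in $\mathbb C^n\setminus\{0\}$. Indeed, let $q_\nu=\Theta_\nu(x_\nu)\to q\ne0$. After composing with elements of $\mathcal I$, we may assume $x_\nu=(0,G(q_\nu))$. A subsequential limit of the $\Theta_\nu$ then sends $(0,G(q))$ to $q$.

So these open images cover the connected set $\mathbb C^n\setminus\{0\}$. By Lemma 7, any two of them are equal or disjoint. Hence each is the whole set.

The statement about fibres is Lemma 7 with $\Theta_1=\Theta_2$. The group $\Gamma$ is discrete because $\Theta$ is injective on some open set. Since $\Theta$ is open and $\Theta^{-1}(\partial\Omega)=\Sigma$, we have $\Sigma/\Gamma\cong\partial\Omega$, which is compact. As $\Sigma=\mathcal I/U(k)$, the group $\Gamma$ is cocompact. ∎

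Fix $\Theta$. The action on the variable $z$ gives a homomorphism $\mathcal I\to\mathbb C^k\rtimes U(k)$, whose kernel consists of the translations $w\mapsto w+is$. Since $\gcd(m_l)=1$, the group $\Gamma$ meets this kernel in $2\pi i\mathbb Z$.

The induced map $\mathcal I/2\pi i\mathbb Z\to\mathbb C^k\rtimes U(k)$ is proper and onto. So the image $\overline\Gamma$ of $\Gamma$ is discrete and cocompact. By Bieberbach's theorem, the translations in $\overline\Gamma$ form a lattice $\Lambda\subset\mathbb C^k$, which is normal and of finite index in $\overline\Gamma$. Let $\Gamma_0\subset\Gamma$ be its preimage. The elements of $\Gamma_0$ have the form
$$(z,w)\mapsto(z+\lambda,\ w-2\langle z,\lambda\rangle-|\lambda|^2+is),\qquad\lambda\in\Lambda. \tag{7}$$

**Lemma 9.** $\mathfrak g=\mathbb RE$.

*Proof.* Let $X\in\mathfrak g$. It is polynomial, so $Y=\Theta^*X$ is a $\Gamma$-invariant meromorphic field on $\mathbb C^k\times\mathbb C$. Off the critical set of $\Theta$, its flow preserves $\{\rho_0<0\}$. By (S), $Y$ is polynomial and tangent to $\Sigma$.

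Write $Y=\sum a_l\partial_{z_l}+b\,\partial_w$. Invariance under $w\mapsto w+2\pi i$ shows that $a$ and $b$ do not depend on $w$. Invariance under (7) gives
$$a(z+\lambda)=a(z),\qquad b(z+\lambda)=b(z)-2\langle a(z),\lambda\rangle.$$
So $a$ is constant. Tangency to $\Sigma$ reads $\operatorname{Re}\big(b(z)+2\langle z,a\rangle\big)=0$, so $b=-2\langle z,a\rangle+is$ with $s$ real.

The second invariance relation now gives $\operatorname{Im}\langle a,\lambda\rangle=0$ for all $\lambda\in\Lambda$. Since $\Lambda$ spans $\mathbb C^k$ over $\mathbb R$, we get $a=0$. Hence $Y=is\,\partial_w$ and $X=sE$. ∎

## 6. Proofs of Theorems A and B

### Proof of Theorem A

**Part 1.** By Proposition 5, $\Omega$ is the basin of some homogeneous map. Lemma 9 gives $\mathfrak g=\mathbb RE$. The last assertion of Proposition 5 then shows that $F$ itself is homogeneous of some degree $d\ge2$, with basin $\Omega$.

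**Part 2.** Apply Section 5 with $H=F$. Lemmas 6 and 8 give $\Theta$ and $\Gamma$. By (1), $F\circ\Theta\circ\delta_{1/\sqrt d}$ is also a model map. By Lemmas 7 and 8, it equals $\Theta\circ\gamma$ for some $\gamma\in\mathcal I$. Take $A=\gamma\circ\delta_{\sqrt d}$.

**Part 3.** In the variable $u=e^w$, formula (7) defines an action of $\Lambda$ on $\mathbb C^k\times\mathbb C$:
$$(z,u)\mapsto\big(z+\lambda,\ \alpha(\lambda)e^{-2\langle z,\lambda\rangle-|\lambda|^2}u\big),\qquad|\alpha(\lambda)|=1.$$
The quotient is a line bundle $\mathcal L$ on $\mathbb C^k/\Lambda$. The invariant function $e^{\rho_0}=|u|e^{|z|^2}$ is a Hermitian norm on it, of constant negative curvature.

We have $\mathcal L^-=(\mathbb C^k\times\mathbb C_w)/\Gamma_0$, and the unit circle bundle is $\Sigma/\Gamma_0$. The map induced by $\Theta$ on $\mathcal L^-$ is the quotient by the finite group $\Gamma/\Gamma_0$.

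From $F\circ\Theta=\Theta\circ A$ we get $A\Gamma A^{-1}\subset\Gamma$. So the action of $A$ on the variable $z$ descends to an affine map of $\mathbb C^k/\Lambda$. If all $m_i=1$, then $\Theta$ induces the quotient map $\mathbb C^k/\Lambda\to\mathbb P^k$ by $\overline\Gamma/\Lambda$. It semiconjugates this affine map to the map induced by $F$, which is therefore Lattès.

**Part 4.** Let $q\in\partial\Omega$. After composing $\Theta$ with an element of $\mathcal I$, we may assume $\Theta(0)=q$. The stabilizer of $0$ in $\Gamma$ is a finite group $W\subset U(k)$.

The map $\Theta$ induces a holomorphic homeomorphism from a neighbourhood of $0$ in $(\mathbb C^k/W)\times\mathbb C$ onto a neighbourhood of $q$. It is biholomorphic by Riemann's extension theorem. So the quotient is smooth.

By the Chevalley–Shephard–Todd theorem [ST], $W$ is generated by reflections, and its invariants are freely generated by homogeneous polynomials $P_1,\dots,P_k$. Then $(y,w)=(P(z),w)$ are coordinates at $q$, and $G\circ\Theta=\rho_0$ gives the stated equation.

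Suppose $W$ were trivial at every boundary point. Then $\Gamma$ would act freely on $\Sigma$. Since it commutes with translations in $w$, it would act freely everywhere. So $\Theta$ would be an unbranched covering of the simply connected space $\mathbb C^n\setminus\{0\}$ with infinite group, which is impossible.

Where $W$ is nontrivial, some $P_j$ has degree at least $2$. Near such a point,
$$\Omega\subset\{\operatorname{Re}w+c|y_j|<0\}$$
for some $c>0$. The closure of this cone contains no half-space, so $\partial\Omega$ is not $C^1$ there. ∎

### Proof of Theorem B

The outer unit normal $\nu$ of $\partial\Omega$ is Lipschitz. By Rademacher's theorem, it is differentiable off a null set $Z\subset\partial\Omega$. The locally Lipschitz map $(q,t)\mapsto q-t\nu(q)$ sends $Z\times\mathbb R$ to a null subset of $\mathbb C^n$.

Choose $c$ outside that subset, and let $p$ be a point of $\overline\Omega$ farthest from $c$. Then $p\in\partial\Omega$ and $p-c$ is normal to $\partial\Omega$. Hence $p\notin Z$, and the boundary has a second-order Taylor expansion at $p$.

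The domain lies in the ball $B(c,|p-c|)$, so the second fundamental form at $p$ is positive definite. Thus $p$ is a strict Levi point satisfying (b).

A non-injective proper self-map would contradict part 4 of Theorem A. An injective proper self-map is onto, hence an automorphism. ∎

## 7. Proof of Theorem C

Here all $m_i=1$, and constants depend only on $n$ and $\alpha$.

We need endomorphisms of $\mathbb P^k$ of degree $d$ whose derivative is $O(\sqrt d)$. For $k=1$, such maps were constructed by Barrett and Eremenko [BE]. In general we use sums of peak sections over a net, as in Donaldson [Do]. We choose their coefficients with the Lovász local lemma [AS, Corollary 5.1.2]:

> Consider finitely many events, each of probability at most $\pi_0$, and each mutually independent of all but at most $\Delta$ of the others. If $e\pi_0(\Delta+1)\le1$, then with positive probability none occurs.

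**Lemma 10.** *There are $M,\eta>0$ such that, for every $d\geq2$, some homogeneous map $F$ of degree $d$ satisfies $M\eta\le|F|\le M$ on the unit sphere.*

*Proof.* Represent points of $\mathbb P^k$ by unit vectors, and use the rescaled Fubini–Study distance
$$D(x,y)=\sqrt d\,\arccos|\langle x,y\rangle|.$$
From $1-t^2/2\le\cos t\le e^{-t^2/2}$ on $[0,\pi/2]$ we get
$$|\langle x,y\rangle|^d\le e^{-D(x,y)^2/2},\qquad |\langle x,y\rangle|^d\ge\tfrac12\ \text{ if }D(x,y)\le1.$$

A Fubini–Study ball of radius $t\le\pi/2$ has volume proportional to $\sin^{2k}t$. So for $\eta\le1\le R$, an $\eta$-separated set has at most $C(R/\eta)^{2k}$ points in any $D$-ball of radius $R$.

Let $\mathcal P$ be a maximal $1$-separated set. The counting bound gives a constant $M$ with $\sum_{a\in\mathcal P}e^{-D(x,a)^2/4}\le M$ for all $x$. Put
$$F(\zeta)=\sum_{a\in\mathcal P}\langle\zeta,a\rangle^d\,\xi_a,$$
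where the $\xi_a$ are independent and uniformly distributed in the unit ball of $\mathbb C^n$. For a unit vector $x$ we have $|F(x)|\le M$. The terms with $D(x,a)>R$ contribute at most $Me^{-R^2/4}$.

For $t\in x^\perp$ with $|t|\le1$, put
$$\Phi_x(t)=F(x+t/\sqrt d).\qquad\text{Then}\quad|\Phi_x|\le M(1+1/d)^{d/2}\le2M. \tag{8}$$
By Cauchy's estimate, $\|D\Phi_x(0)\|\le2M$. So $|F|$, viewed as a function on $\mathbb P^k$, is $2M$-Lipschitz for the distance $D$.

Let $R\ge1$ and $\eta=R^{-n}$, and let $\mathcal N$ be a maximal $\eta$-separated set. For $x\in\mathcal N$, let $\mathcal B_x$ be the event
$$\Big|\sum_{a:\,D(x,a)\le R}\langle x,a\rangle^d\xi_a\Big|\le4M\eta.$$

Some $a\in\mathcal P$ has $D(x,a)\le1$. Given the other coefficients, $\mathcal B_x$ confines $\xi_a$ to a ball of radius at most $8M\eta$. So its probability is at most $\pi_0=(8M\eta)^{2n}$.

The event $\mathcal B_x$ is independent of the family of all $\mathcal B_y$ with $D(x,y)>2R$. So we may take $\Delta+1\le C(R/\eta)^{2k}$. Since $n=k+1$,
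$$e\pi_0(\Delta+1)\le C'R^{2k}\eta^2=C'R^{-2}.$$

Fix $R$, independently of $d$, so that $C'R^{-2}\le1$ and $e^{-R^2/4}\le\eta$. By the local lemma, some choice of the $\xi_a$ avoids every $\mathcal B_x$. Then $|F|\ge3M\eta$ on $\mathcal N$. The Lipschitz bound gives $|F|\ge M\eta$ on the whole sphere. ∎

*Proof of Theorem C.* Let $F_d=F$ be as in Lemma 10, and let $f$ be the induced map of $\mathbb P^k$. Put $u([\zeta])=\log(|F(\zeta)|/|\zeta|^d)$, so that $|u|\le C$.

In the chart $t\mapsto[x+t/\sqrt d]$ we have
$$f=[\Phi_x(t)],\qquad u=\log|\Phi_x(t)|-\tfrac d2\log(1+|t|^2/d).$$
Read $f$ in the unitary affine chart centred at $f(x)$. By (8), the bound $|\Phi_x(0)|\ge M\eta$ and Cauchy's estimates, the first and second $t$-derivatives of $f$ and $u$ at $0$ are bounded by a constant.

The Christoffel symbols of the Fubini–Study metric vanish at the centres of these charts. So, for a suitable $\tau=C\sqrt d\ge2$,
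$$\|\nabla u\|,\ \|Df\|\le\tau,\qquad\|\nabla^2u\|,\ \|\nabla Df\|\le\tau^2.$$

For $j\ge1$ put $u_j=u\circ f^{j-1}$. The chain rule gives
$$\|\nabla u_j\|\le\tau^j,\qquad \|\nabla^2u_{j+1}\|\le\tau^2\|\nabla^2u_j\|+\tau^{j+2}.$$
Hence $\tau^{-2j}\|\nabla^2u_j\|\le1+\sum_{i\ge1}\tau^{-i}\le2$. Interpolating between $C^1$ and $C^2$,
$$\|u_j\|_{C^{1,\alpha}}\le C\tau^{(1+\alpha)j}.$$

As in the usual proof of Hölder continuity of Green functions (see [DG]), telescoping gives
$$G=\log|\zeta|+g_d,\qquad g_d=\sum_{j\ge1}d^{-j}u_j.$$
The ratio $\tau^{1+\alpha}/d$ is $O(d^{-(1-\alpha)/2})$. For large $d$ the series therefore converges in $C^{1,\alpha}$, and
$$\|g_d\|_{C^{1,\alpha}}\le C\sum_{j\ge1}(\tau^{1+\alpha}/d)^j=O\big(d^{-(1-\alpha)/2}\big).$$

The basin of $F_d$ is pseudoconvex and circular. Its boundary is the radial graph $|\zeta|=e^{-g_d([\zeta])}$, and $F_d$ is a proper self-map of it of topological degree $d^n>1$. ∎
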